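# Pinching a curve: a short proof of the Malestein–Putman dilatation bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two non-homotopic simple closed curves on a closed surface that meet $n\ge 1$ times are distinguished by a representation of the surface group by unitriangular matrices of size $3n$. We construct the representation by pinching one curve to a point, and we check that it works by computing one matrix entry. This gives a short proof of the theorems of Malestein and Putman on the Johnson filtration, with better bounds. In particular, a pseudo-Anosov element of the $k$-th term has dilatation greater than $(k+2)/6$. The previous bound had order $k^{0.0817\ldots}$.

## 1. Introduction

Let $\Sigma$ be a closed orientable surface of genus at least $2$, and let $\pi=\pi_1(\Sigma)$. The lower central series of a group $G$ is defined by $\gamma_1(G)=G$ and $\gamma_{d+1}(G)=[G,\gamma_d(G)]$. The $k$-th term of the Johnson filtration is
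$$\mathcal N_k(\Sigma)=\ker\big(\mathrm{Mod}(\Sigma)\to\mathrm{Out}(\pi/\gamma_{k+1}(\pi))\big).$$
Write $\lambda(f)$ for the dilatation of a pseudo-Anosov class $f$, and $L(\mathcal N_k(\Sigma))$ for the least value of $\ln\lambda(f)$ over pseudo-Anosov $f\in\mathcal N_k(\Sigma)$. Write $i(\cdot,\cdot)$ for geometric intersection number. A simple closed curve is *essential* if it does not bound a disc. For essential simple closed curves, isotopy and free homotopy agree [FM, Proposition 1.10].

### Previous results

Farb, Leininger and Margalit [FLM] proved that $L(\mathcal N_k(\Sigma))\to\infty$ as $k\to\infty$, uniformly in the genus. Their proof gives no rate. Malestein and Putman [MP16] gave the following explicit bounds, where
$$c=\frac{\ln(28/25)}{\ln 4}=0.0817\ldots$$

**Theorem A** [MP16]. *For all $k\ge1$,*
$$L(\mathcal N_k(\Sigma))>\max\Big(0.197,\ c\ln\frac{k+3}{2}-\ln 2\Big).$$

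**Theorem B** [MP16]. *Let $\alpha,\beta$ be non-isotopic oriented essential simple closed curves on $\Sigma$. If they define the same conjugacy class in $\pi/\gamma_d(\pi)$ for some $d\ge3$, then $i(\alpha,\beta)\ge\big(\frac{d+2}{2}\big)^c$.*

I know of no other proof of these theorems and no later improvement. The work in [MP16] lies in Theorem B. Theorem A is deduced from it using two earlier facts:

* **(F1)** [FLM, Proposition 2.7]. If $f$ is pseudo-Anosov and $i(\delta,f(\delta))\ge n\ge3$ for every essential simple closed curve $\delta$, then $\lambda(f)>n/2$.
* **(F2)** [FLM, Theorem 1.1]. $L(\mathcal N_1(\Sigma))>0.197$.

We use these two facts in the same way, and only in Section 4.

### What is new

Let $U_N$ be the group of upper unitriangular $N\times N$ integer matrices. Recall that $\gamma_N(U_N)=1$.

**Theorem 1.** *Let $\alpha,\beta$ be oriented simple closed curves on $\Sigma$ that are not freely homotopic. Put $n=i(\alpha,\beta)$ and $N=3\max(n,1)$. Then there is a homomorphism $\pi\to U_N$ under which $\alpha$ and $\beta$ have non-conjugate images.*

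**Corollary 2.** *If such curves define the same conjugacy class in $\pi/\gamma_d(\pi)$ for some $d\ge3$, then $i(\alpha,\beta)\ge (d+1)/3$.*

**Corollary 3.** *For all $k\ge1$, every pseudo-Anosov $f\in\mathcal N_k(\Sigma)$ satisfies $\lambda(f)>(k+2)/6$.*

Together with (F2), these give Theorems A and B in full, and they raise the exponent from $c$ to $1$.

The proof in [MP16] builds a tower of double covers by induction. It sorts arcs into good and bad ones, and uses two probabilistic lemmas to remove $3/28$ of the intersections every two steps. It then estimates the index of a normal core. For disjoint curves it invokes theorems of Kawazumi–Kuno, Johnson and Bestvina–Bux–Margalit.

Our proof needs none of these steps. Pinching $\alpha$ to a point kills $\alpha$ and breaks $\beta$ into $n$ loops. Each loop is detected by a $3\times3$ representation, and one more matrix links these $n$ representations together. The only tools are van Kampen's theorem and elementary surface topology [FM, Chapter 1].

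## 2. Two lemmas on unitriangular matrices

Let $E_{rs}$ denote the $3\times 3$ matrix units. In $U_3$ put
$$x=I+E_{12},\qquad y=I+E_{23},\qquad z=[x,y]=I+E_{13}.$$
The element $z$ is central and has infinite order.

Call an element $b$ of a group $G$ **visible** if $h(b)=z^{\pm1}$ for some homomorphism $h:G\to U_3$. Visibility is preserved by conjugation and inversion. A generator of $\mathbb Z$ is visible. An element that is visible in $G$ is visible in any free product $G*H$, since we can send $H$ to $I$.

The first lemma is standard. A version modulo $2$ appears in [MP10, Lemma 2.1].

**Lemma 4.** *An essential simple closed curve $\delta$ on a closed connected orientable surface is visible in the fundamental group. If $\delta$ is nonseparating, then $h$ can be chosen with abelian image.*

*Proof.* By the classification of surfaces, the fundamental group has a presentation
$$\langle u_1,v_1,\dots,u_g,v_g\mid [u_1,v_1]\cdots[u_g,v_g]\rangle$$
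in which, up to conjugation and inversion, $\delta=u_1$ if $\delta$ is nonseparating, and $\delta=[u_1,v_1]\cdots[u_r,v_r]$ with $0<r<g$ if $\delta$ is separating. In the first case send $u_1$ to $z$. In the second case send $u_1,v_1,u_g,v_g$ to $x,y,y,x$, respectively. In both cases send all other generators to $I$. ∎

The second lemma is a matrix form of the argument that Magnus [M] and Fox [F] used for free groups. See also [MP10, Theorem 1.2].

**Lemma 5.** *Let $b_1,\dots,b_n\in G$ be visible, where $n\ge1$, and let $e_1,\dots,e_n\in\{\pm1\}$. Let $\langle t\rangle$ be infinite cyclic, and put*
$$w=b_1t^{e_1}b_2t^{e_2}\cdots b_nt^{e_n}\in G*\langle t\rangle.$$
*Then there is a homomorphism $\rho:G*\langle t\rangle\to U_{3n}$ with $\rho(w)\ne I$.*

*Proof.* Choose $h_j:G\to U_3$ with $h_j(b_j)=z^{\pm1}$. View $3n\times3n$ matrices as $n\times n$ arrays of $3\times3$ blocks. Let $J$ have the block $E_{31}$ in each position $(j,j+1)$ and zeros elsewhere. Define
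$$\rho(g)=\mathrm{diag}\big(h_1(g),\dots,h_n(g)\big)\quad(g\in G),\qquad \rho(t)=I+J.$$
Since $E_{31}^2=0$, we have $J^2=0$. Hence
$$\rho(w)=\rho(b_1)(I+e_1J)\,\rho(b_2)(I+e_2J)\cdots\rho(b_n)(I+e_nJ).$$

We compute the top right entry. The last column of $J$ is zero, so we may drop the last factor $I+e_nJ$. Now expand the product. A term containing $m$ copies of $J$ is supported on the blocks $(j,j+m)$. So only the term containing all $n-1$ copies contributes to the block $(1,n)$, and that block is
$$\pm\, h_1(b_1)\,E_{31}\,h_2(b_2)\,E_{31}\cdots E_{31}\,h_n(b_n).$$
Its $(1,3)$ entry is $\pm\prod_j h_j(b_j)_{13}=\pm1$. Thus $\rho(w)\neq I$. ∎

## 3. Proof of Theorem 1

At least one of the two curves is essential, and by symmetry we may assume that $\alpha$ is. Put the curves in minimal position. Then they meet transversely in $n$ points and form no *bigon*, that is, no disc bounded by an arc of $\alpha$ and an arc of $\beta$.

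### Step 1. Pinch $\alpha$

Choose an annulus $A=S^1\times[0,1]$ with core $\alpha$, such that $\beta\cap A$ consists of $n$ segments of the form $\{\theta\}\times[0,1]$. Remove the interior of $A$ from $\Sigma$, and collapse the two boundary circles to two *marked points* $p_0,p_1$. The result is a closed orientable surface $S$ with one or two components. Put
$$X=S/(p_0\sim p_1),\qquad G=\pi_1(X),$$
with the identified point as basepoint.

Define $q:\Sigma\to X\vee(\mathbb R/\mathbb Z)$ to be the quotient map to $X$ outside $A$, and the map $(\theta,s)\mapsto s$ on $A$. It induces a homomorphism
$$q_*:\pi\to G*\langle t\rangle\qquad\text{with}\qquad q_*(\alpha)=1.$$

Up to homotopy, $X$ is $S$ with an edge attached from $p_0$ to $p_1$. So van Kampen's theorem describes $G$ as follows.

* If $S$ is disconnected, then $G=\pi_1(S,p_0)*\pi_1(S,p_1)$.
* If $S$ is connected, then $G=\pi_1(S,p_0)*\mathbb Z$, where the generator of $\mathbb Z$ can be taken to be any given path in $S$ from $p_0$ to $p_1$.

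Combining this with Lemma 4 gives:

> $(*)$ Every essential simple closed curve in $S$, and every path in $S$ joining the two marked points, is visible in $G$.

### Step 2. The case $n\ge1$

The arcs of $\beta$ outside $A$, taken in order, become simple arcs or simple loops $b_1,\dots,b_n$ in $S$. They have disjoint interiors, and exactly $n$ of their $2n$ ends lie at each marked point. Up to conjugacy,
$$q_*(\beta)=b_1t^{\pm1}b_2t^{\pm1}\cdots b_nt^{\pm1}.$$

**Claim.** *No $b_j$ is a loop bounding a disc in $S$.*

*Proof.* First, any disc bounded by one of the $b_j$ has a marked point in its interior. Otherwise, undoing the collapse and adding a rectangle in $A$ would give a bigon between $\alpha$ and $\beta$.

Now suppose that $b_j$ is a loop, say at $p_0$, bounding a disc $D$. Then $p_1$ lies in the interior of $D$. Any $b_l$ with an end at $p_1$ lies in $D$, because it cannot cross $b_j$. It is not a loop at $p_1$, since it would then bound a disc inside $D$ with no marked point in its interior. So its other end is at $p_0$.

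The $n$ ends at $p_1$ therefore account for all $n$ ends at $p_0$. This leaves none for $b_j$, a contradiction. ∎

By the Claim and $(*)$, every $b_j$ is visible in $G$. Lemma 5 gives $\rho:G*\langle t\rangle\to U_{3n}$ with $\rho q_*(\beta)\ne I$. Since $\rho q_*(\alpha)=I$, the homomorphism $\rho q_*$ is as required.

### Step 3. The case $n=0$

Now $\beta$ is a simple closed curve in $S$ that misses the marked points. If it is essential in $S$, then $q_*(\beta)$ is visible by $(*)$. Since $q_*(\alpha)=1$, we are done.

Otherwise $\beta$ bounds a disc $D\subset S$. Let $h:\pi\to U_3$ be the homomorphism given by Lemma 4 for $\alpha$, so that $h(\alpha)=z^{\pm1}$.

* If $D$ contains no marked point, then $\beta$ is null-homotopic in $\Sigma$, and $h(\beta)=I$.
* If $D$ contains one marked point, then $\alpha$ and $\beta$ cobound an annulus. They are not homotopic as oriented curves, so $h(\beta)=h(\alpha)^{-1}$.
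* If $D$ contains both marked points, then $\alpha$ is nonseparating and $\beta$ separates $\Sigma$. So $h$ has abelian image and $\beta$ is null-homologous, and $h(\beta)=I$.

In each case $h(\beta)$ differs from the central element $h(\alpha)$, so the two are not conjugate. This proves Theorem 1. ∎

*Remark.* Step 2 shows in particular that a simple closed curve meeting $\alpha$ essentially does not lie in the normal closure of $\alpha$. That qualitative fact is familiar from the study of compression bodies; see for example [BV].

## 4. Consequences

**Proof of Corollary 2.** The homomorphism of Theorem 1 kills $\gamma_N(\pi)$. So if $\alpha$ and $\beta$ are conjugate in $\pi/\gamma_d(\pi)$, then $d<N=3\max(n,1)$. Since $d\ge3$, this forces $N=3n$, and hence $3n\ge d+1$. ∎

**Proof of Corollary 3.** For $k\le4$ the claim follows from $\lambda(f)>1$. Let $k\ge5$, and let $\delta$ be an oriented essential simple closed curve. The curves $\delta$ and $f(\delta)$ are not homotopic, because $f$ is pseudo-Anosov. They are conjugate in $\pi/\gamma_{k+1}(\pi)$, because $f\in\mathcal N_k(\Sigma)$. Corollary 2 gives
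$$i(\delta,f(\delta))\ge\lceil (k+2)/3\rceil\ge3.$$
By (F1), $\lambda(f)>(k+2)/6$. ∎

**Proof of Theorems A and B.** Since $0<c<1/6$, Bernoulli's inequality gives, for $d\ge3$,
$$\Big(\frac{d+2}{2}\Big)^c\le 1+\frac{d}{12}<\frac{d+1}{3}.\tag{1}$$
So Corollary 2 implies Theorem B.

For $k\ge2$, Corollary 3 and (1) with $d=k+1$ give
$$L(\mathcal N_k(\Sigma))\ge\ln\frac{k+2}{3}-\ln2>c\ln\frac{k+3}{2}-\ln2.$$
For $k=1$ the right-hand side is negative, so it is again less than $L(\mathcal N_k(\Sigma))$. Finally, $\mathcal N_k(\Sigma)\subset\mathcal N_1(\Sigma)$, so (F2) gives $L(\mathcal N_k(\Sigma))>0.197$ for all $k\ge 1$. This proves Theorem A. ∎

**Surfaces with boundary.** Corollary 2 also holds on a compact orientable surface of genus $g$ with $b\ge1$ boundary components and $2g+b\ge3$. As in the appendix of [MP16], pass to the double, which is closed of genus $2g+b-1\ge2$. The double retracts onto the original surface, so the curves remain non-homotopic. They remain conjugate modulo $\gamma_d$, and their intersection number does not increase. Applying Corollary 2 in the double gives the claim. By (1), this also recovers [MP16, Theorem C].

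## References

[BV] I. Biringer and N. G. Vlamis, *Automorphisms of the compression body graph*, J. London Math. Soc. (2) **95** (2017), 94–114.

[F] R. H. Fox, *Free differential calculus. I*, Ann. of Math. (2) **57** (1953), 547–560.

[FLM] B. Farb, C. J. Leininger and D. Margalit, *The lower central series and pseudo-Anosov dilatations*, Amer. J. Math. **130** (2008), 799–827.

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[M] W. Magnus, *Beziehungen zwischen Gruppen und Idealen in einem speziellen Ring*, Math. Ann. **111** (1935), 259–280.

[MP10] J. Malestein and A. Putman, *On the self-intersections of curves deep in the lower central series of a surface group*, Geom. Dedicata **149** (2010), 73–84.

[MP16] J. Malestein and A. Putman, *Pseudo-Anosov dilatations and the Johnson filtration*, Groups Geom. Dyn. **10** (2016), 771–793; arXiv:1307.6226.
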